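# Thermostating by Deterministic Scattering: Time Reversal, Slip and Entropy Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a deterministic, time-reversible wall can shear a hard disk gas so that phase-space contraction equals hydrodynamic entropy production. For the nonlinear Boltzmann equation we prove, under moment bounds, that any fixed reversible rule which exchanges tangential momentum with a moving gas has a contraction per wall collision bounded away from zero. The ratio of entropy production to contraction then vanishes in the hydrodynamic limit. For the linearized equation we find the largest value of this ratio over all reversible drives. It is $2\ell/(L+2\ell)$, where $L$ is the channel width and $\ell$ the slip length. Only walls with perfect slip escape the obstruction. Among them we construct a reversible thermostat whose contraction equals heat over temperature along every trajectory of any number of disks.

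## I. Introduction

A driven fluid can reach a steady state only if its heat is removed. When this is done by deterministic friction forces, the rate of phase-space contraction coincides with the thermodynamic entropy production [1–3]. How far this identity extends to other thermostats is a long-standing question.

Chernov and Lebowitz [4] moved the driving to the boundaries. They obtained the identity by assuming a Maxwellian incoming flux, for rules that approach specular reflection as the channel grows. Wagner, Klages and Nicolis [5] applied thermostating by deterministic scattering [6] to hard disks. In their shear flow simulations two reversible rules (Models I and II) violated the identity, while an irreversible one (Model III) appeared to satisfy it. They considered the irreversibility of Model III a technical matter. Lyapunov spectra and fluctuations of boundary-driven disks were studied subsequently [7,8], and the subject is reviewed in Ref. [9]. Van Beijeren and Dorfman [10] gave a Lorentz gas with entropy production but no contraction. They also pointed out that deviations in boundary-driven shear might come either from kinetic boundary layers or from a complete breakdown of the relation. We know of no earlier result that decides which reversible walls satisfy the identity.

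In this paper we decide this within kinetic theory, for all reversible rules that depend only on the incoming velocity. Time reversal itself is the obstruction. A reversible wall with friction cannot keep a moving gas in local equilibrium, and the resulting boundary layer dominates the contraction. The weak-shear argument uses the Onsager–Casimir reciprocity of the Boltzmann equation [11]. That variables odd under time reversal add to the entropy production is familiar from stochastic models [12].

Section II treats a single wall collision, and Section III sets up the steady states. Section IV contains the main results: Theorem 1 for arbitrary shear, Theorem 2 for weak shear, and exact relations for $N$ disks. Section V summarizes them and states their limits.

## II. Equilibrium state

Consider disks of unit mass and diameter in the channel $|y|\le L/2$, with period $L$ in $x$ and with $k_B=1$. We take the lower wall to be the image of the upper one under $(x,y,v)\mapsto(-x,-y,-v)$. At the upper wall we record a velocity by its tangential component and the modulus of its normal component. Incoming and outgoing velocities $v,v'$ then both lie in $\mathbb H=\{v_y>0\}$.

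A *scattering rule* is a $C^1$ diffeomorphism $F:v\mapsto v'$ between open subsets of $\mathbb H$ of full measure. A collision multiplies phase-space volume by $e^{-\sigma}$, where [4,5]
$$
\sigma(v)=-\ln\Big(\frac{v_y'}{v_y}\,|\det DF(v)|\Big). \tag{1}
$$
Let $\theta(v_x,v_y)=(-v_x,v_y)$. The rule is *reversible* if $\theta F\theta=F^{-1}$, and in that case $\sigma(\theta v')=-\sigma(v)$.

A gas in equilibrium with drift $u$ and temperature $T$ has the wall flux
$$
\Phi_{u,T}(v)=(2\pi T^3)^{-1/2}\,v_y\,e^{-[(v_x-u)^2+v_y^2]/2T}.
$$
A rule preserves this flux exactly when
$$
\sigma=\frac{|v|^2-|v'|^2}{2T}+\frac{u(v_x'-v_x)}{T}. \tag{2}
$$

The equilibrium rule $F_0$ of Ref. [5] preserves $\Phi_{0,T}$. It keeps the sign of $v_x$ and passes to the variables
$$
(\zeta,\xi)=\big(\operatorname{erf}(|v_x|/\sqrt{2T}),\ e^{-v_y^2/2T}\big).
$$
It then applies an area-preserving map $\mathcal M$ if $v_x>0$, and $\mathcal M^{-1}$ if $v_x<0$. Here $\mathcal M$ is the baker map or the standard map
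$$
\xi'=\xi-\frac{\kappa}{2\pi}\sin2\pi\zeta,\qquad \zeta'=\zeta+\xi'\pmod 1 .
$$
This construction has no reversible counterpart for a moving gas.

**Lemma 1.** *If a reversible rule preserves $\Phi_{u,T}$ with $u\ne0$, then $v_x'=v_x$ almost everywhere.*

*Proof.* The map $F^{-1}=\theta F\theta$ preserves $\Phi_{u,T}$, so $F$ also preserves $\Phi_{-u,T}$. An invertible map that preserves two equivalent measures preserves the ratio of their densities. Here that ratio is $e^{2uv_x/T}$. ∎

## III. Nonequilibrium steady state

### A. Shear flow

#### 1. The models

Let $d>0$ and $S_d(v)=(v_x+d,v_y)$. The three rules of Ref. [5] are as follows.

- **Model I** is $S_dF_0S_d$.
- **Model II** is $\mathcal T_+^{-1}\mathcal M\mathcal T_-$ for $v_x>0$, extended to $v_x<0$ by reversibility. The map $\mathcal T_\pm$ sends $v$ to $(\zeta,\xi)$, where $\zeta$ is now the distribution function of $v_x$ under $\Phi_{\pm d,T}$ conditioned on $v_x>0$.
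- **Model III** is $\mathcal T_*^{-1}\mathcal M\mathcal T_*$, where $\zeta$ is the unconditioned distribution function of $v_x$ under $\Phi_{d,T}$.

Models II and III use the standard map. The first two models are reversible, with
$$
\sigma_{\rm I}=\frac{|v|^2-|v'|^2}{2T}+\frac{d(v_x+v_x')}{T},\qquad
\sigma_{\rm II}=\sigma_{\rm I}-\operatorname{sgn}(v_x)\ln\frac{1+\operatorname{erf}(d/\sqrt{2T})}{1-\operatorname{erf}(d/\sqrt{2T})}. \tag{3}
$$
Model III obeys Eq. (2) with $u=d$. By Lemma 1, no rule that does so and changes $v_x$ can be reversible.

**Lemma 2.** *Models I and II preserve no Maxwellian flux.*

*Proof.* Model I maps $\{v_x>-d\}$ onto $\{v_x>d\}$, which has smaller measure under every Maxwellian flux.

For Model II suppose that $\Phi_{u,\Theta}$ is preserved, and let $v_x\to\infty$ at fixed $v_y$. Then $(\zeta',\xi')\to(\xi,\xi)$, so $v'$ stays bounded. Hence $v_x'\not\equiv v_x$, and Lemma 1 gives $u=0$. Comparing the coefficients of $v_x^2$ and $v_x$ in Eqs. (2) and (3) gives instead $\Theta=T$ and $u=-d$. ∎

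The tangential histograms of Ref. [5] suggested that Model II approaches local equilibrium, but they cannot detect this failure. If the incoming flux is $\Phi_{d,T}$, then $\xi$ is uniform and independent of $\zeta$. This makes $\zeta'$ uniform under both $\mathcal M$ and $\mathcal M^{-1}$. The distribution of $v_x'$ is therefore exactly the incoming Gaussian, although the joint distribution of $v'$ is not $\Phi_{d,T}$.

All rates below refer to one wall and unit wall length. Let $\nu$ be the collision rate, $\Phi_i$ and $\Phi_o=F_*\Phi_i$ the normalized fluxes, and $\langle\cdot\rangle$ the average over wall collisions. As in Ref. [5], the contraction rate, stress, wall velocity and entropy production are
$$
P=\nu\langle\sigma\rangle,\qquad \Pi=\nu\langle v_x'-v_x\rangle,\qquad u_w=\tfrac12\langle v_x+v_x'\rangle,\qquad R_w=\frac{\Pi u_w}{T_w}. \tag{4}
$$
The wall temperature $T_w$ is the mean of four numbers: $\operatorname{Var}v_x$ and $\langle v_y\rangle/\langle v_y^{-1}\rangle$, each taken for both fluxes.

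#### 2. Kinetic description

A collision with unit normal $\omega$ exchanges the $\omega$-components of two velocities $v,v_*$. Denote this involution by $C_\omega$ and composition with it by a tilde. Put $w=v-v_*$ and $G=f(v)f(v_*)$. The stationary Boltzmann equation is
$$
v_y\partial_yf=Q(f):=\int(\tilde G-G)\,\tfrac12|w\cdot\omega|\,d\omega\,dv_* . \tag{5}
$$
The measure $d\lambda=\frac12|w\cdot\omega|\,d\omega\,dv\,dv_*$ is invariant under collisions. Define
$$
n=\int f\,dv,\qquad r=\int G\,d\lambda=2\iint|w|\,G\,dv\,dv_*,\qquad D=\frac14\int(\tilde G-G)\ln\frac{\tilde G}{G}\,d\lambda .
$$

By a *steady state* we mean a solution $f\ge0$ with $f(-y,-v)=f(y,v)$ that obeys the scattering rule, with $\nu>0$ and with $n$ and $r$ integrable in $y$. We require the usual balance laws to hold up to the wall, with absolutely convergent integrals:
$$
\int v_yf\,dv=0,\qquad \int v_xv_yf\,dv=-\Pi,\qquad \frac{d}{dy}\int v_yf\ln f\,dv=-D .
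$$

By Eq. (1), the incoming and outgoing densities satisfy $f_o(v')=e^{\sigma(v)}f_i(v)$. Thus $\int v_yf\ln f\,dv$ equals $-P$ at the wall. It vanishes at $y=0$ by symmetry, so
$$
P=\int_0^{L/2}D\,dy. \tag{6}
$$
The contraction is the full Boltzmann entropy production, boundary layer included.

We shall use $(a-b)\ln(a/b)\ge2(a-b)^2/(a+b)$. With the Cauchy–Schwarz inequality it gives, for any $\chi$,
$$
\int|\chi|\,|\tilde G-G|\,d\lambda\le\Big(2D\int\chi^2(\tilde G+G)\,d\lambda\Big)^{1/2}. \tag{7}
$$
In particular $\|Q\|_{L^1}\le\int|\tilde G-G|\,d\lambda\le2\sqrt{Dr}$.

### B. Weak shear

#### 1. The model

Let $M$ be the Maxwellian with $n=T=1$. We use the bulk and wall products
$$
[a,b]=\int ab\,M\,dv,\qquad (a,b)=\int_{\mathbb H}ab\,v_yM\,dv,
$$
and the norms $|a|_*^2=[(1+|v|)a,a]$ and $\|a\|^2=(a,a)$.

Now let $F_0$ be any rule preserving $\Phi_{0,1}$. Perturb it so that $\sigma=\frac12(|v|^2-|v'|^2)+\epsilon\sigma_1+\dots$, and write $f=M(1+\epsilon h)$. The terms of first order define the linear problem
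$$
v_y\partial_yh=-\mathcal Lh,\qquad h(-y,-v)=h(y,v),\qquad h_o=Uh_i+s. \tag{8}
$$
Here $Ua=a\circ F_0^{-1}$ is unitary for the wall product. We call $s=U\sigma_1$ the *drive*. We assume $\|s\|<\infty$ and seek solutions with $\int|h|_*^2\,dy<\infty$.

The linearized collision operator $\mathcal L$ is symmetric and commutes with rotations and reflections. Its kernel is $\mathcal C=\operatorname{span}\{1,v_x,v_y,|v|^2\}$. If $h^\perp$ is the component of $h$ orthogonal to $\mathcal C$, then [13]
$$
C^{-1}|h^\perp|_*^2\le[h,\mathcal Lh]\le C|h^\perp|_*^2. \tag{9}
$$

If $F_0$ is reversible, then $\theta U\theta=U^{-1}$, so $W=U\theta$ is a self-adjoint involution. For a reversible perturbation, $\sigma_1(\theta v')=-\sigma_1(v)$, which reads $Ws=-s$. We call such drives *reversible*. For $\phi$ odd in $v_x$ one checks that
$$
W(1+U)\phi=-(1+U)\phi,\qquad W(1-U)\phi=(1-U)\phi. \tag{10}
$$
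With $\epsilon=d$, Eqs. (2) and (3) give the drives
$$
s_{\rm I}=(1+U)v_x,\qquad s_{\rm II}=(1+U)\big(v_x-\sqrt{2/\pi}\,\operatorname{sgn}v_x\big),\qquad s_{\rm III}=t:=(1-U)v_x .
$$
The drive $t$ describes the wall $F_0$ sliding with unit velocity.

For two solutions $h,k$, integrating $\frac{d}{dy}[v_yh,k]=-2[h,\mathcal Lk]$ gives Green's formula
$$
\mathcal D(h,k):=\int_0^{L/2}[h,\mathcal Lk]\,dy=\tfrac12(h_o,k_o)-\tfrac12(h_i,k_i). \tag{11}
$$
The leading coefficients of the contraction and the stress are $P=\mathcal D(h,h)$ and $\Pi=-[v_xv_y,h]=(h_o-h_i,v_x)$. The fluxes of mass and energy are constant and odd in $y$, so they vanish.

#### 2. Existence and bounds

Put
$$
\mathcal N_0=\operatorname{span}\{1,|v|^2\},\qquad \mathcal N_U=\{m\in\operatorname{span}\{1,v_x,|v|^2\}:Um=m\}.
$$
We call the wall *accommodating* if $\mathcal N_U\subset\mathcal N_0$. For reversible $F_0$ the space $\mathcal N_U$ is invariant under $\theta$, so this just means $v_x'\not\equiv v_x$. Models I and II are therefore accommodating. So is Model III, because its $v'$ stays bounded as $v_x\to\infty$.

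The next estimate is a version of the standard moment argument [14].

**Lemma 3.** *Let $\mathcal L_\delta=\mathcal L+\delta(1+|v|)$ with $0\le\delta\le1$. Let $v_y\partial_yh=-\mathcal L_\delta h$ on a bounded interval $I$, with $\int_I|h|_*^2\,dy<\infty$, and put $E=\int_I[h,\mathcal L_\delta h]\,dy$. There is $m\in\mathcal C$ such that*
$$
\int_I|h-m|_*^2\,dy+\sup_I\,[\,|v_y|(h-m),h-m]\le C_{|I|}\,E .
$$

*Proof.* For $\chi\in\mathcal C$,
$$
\Big|\frac d{dy}[v_y^2\chi,h]\Big|=\big|[v_y\chi,\mathcal L_\delta h]\big|\le C[h,\mathcal L_\delta h]^{1/2}.
$$
These four moments therefore differ from constants by $O(\sqrt E)$. The form $[v_y^2\chi,\chi']$ is positive definite on $\mathcal C$, so some $m\in\mathcal C$ has these constants as its moments. The component of $h-m$ in $\mathcal C$ is then $O(\sqrt E+|h^\perp|_*)$, and Eq. (9) bounds the first term.

The expression under the supremum consequently has mean $O(E)$. Its derivative is $-2[\operatorname{sgn}(v_y)(h-m),\mathcal L_\delta h]$, whose absolute integral is $O(E)$ by Cauchy–Schwarz. ∎

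**Lemma 4.** *(a) Problem (8) is solvable if and only if $s\perp\mathcal N_0\cap\mathcal N_U$. The solution is unique up to that space and depends continuously on $s$.*

*(b) If $L\ge2$ and $s\perp\mathcal N_U$, then $P\le C_U\|s\|^2$, with $C_U$ independent of $L$.*

*Proof.* (a) First prescribe $h_o$ at both walls and replace $\mathcal L$ by $\mathcal L_\delta$ with $\delta>0$. For large $\Lambda$,
$$
0\le\Lambda(1+|v|)-\mathcal L_\delta\le(\Lambda-\delta)(1+|v|).
$$
Iterating the explicit inverse of $v_y\partial_y+\Lambda(1+|v|)$ is then a contraction in the norm $(\int|h|_*^2\,dy)^{1/2}$, and gives a solution.

Green's formula bounds $E$ by the data. An element of $\mathcal C$ is determined by its values on a half-plane, so Lemma 3 bounds first $m$ and then $h$, uniformly in $\delta$. A weak limit solves the problem with $\delta=0$. The same bound gives uniqueness, and hence symmetry.

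We obtain a linear map $Z:h_o\mapsto h_i$ with $\|Zh_o\|^2=\|h_o\|^2-2P$. It is the identity on $\mathcal N_0$. Apply Lemma 3 to the whole channel. By symmetry $m$ may be replaced by its even part in $v$, which lies in $\mathcal N_0$. Hence $\operatorname{dist}(h_o,\mathcal N_0)^2\le C_LP$, and $Z$ has norm less than one on $\mathcal N_0^\perp$.

Thus $UZ$ is a strict contraction plus an operator of finite rank, and $1-UZ$ is Fredholm. An element of its kernel has $P=0$, so the kernel is $\mathcal N_0\cap\mathcal N_U$. A contraction and its adjoint have the same fixed vectors, so the range is the orthogonal complement of this space. Since the wall condition is $(1-UZ)h_o=s$, part (a) follows.

(b) Apply Lemma 3 to the unit layer next to the wall. The mass flux vanishes, so the $v_y$-coefficient of $m$ is $O(\sqrt P)$ and can be dropped. This gives $m\in\operatorname{span}\{1,v_x,|v|^2\}$ with
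$$
\|h_i-m\|+\|h_o-m\|\le C\sqrt P. \tag{12}
$$
Hence $\|(1-U)m\|\le\|s\|+C\sqrt P$. Since $s\perp\mathcal N_U$ and $m$ ranges over a finite-dimensional space, $|(s,m)|\le C_U\|s\|\,\|(1-U)m\|$. Equation (11) now yields
$$
P=(s,h_o)-\tfrac12\|s\|^2\le C_U\|s\|\big(\|s\|+\sqrt P\big),
$$
which proves (b). ∎

## IV. Entropy production and phase-space contraction

### A. Arbitrary shear

We consider steady states for which the channel is not nearly empty and the wall fluxes have bounded moments:
$$
\int_0^{L/2}n\,dy\ge1,\qquad \int_{\mathbb H}\big(|v|^2+v_y^{-1}\big)\,\Phi_{i,o}\,dv\le K. \tag{13}
$$
The second condition involves only moments that are measured to determine $T_w$ and $u_w$. Neither small shear nor local equilibrium is assumed.

**Theorem 1.** *Let $F$ be reversible with $v_x'\not\equiv v_x$. There is $c=c(F,K)>0$ such that every steady state satisfying (13) and $|u_w|\ge1/K$, in a channel of any width, obeys*
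$$
P\ge c\,\nu. \tag{14}
$$
*For Models I and II no condition on $u_w$ is needed.*

*Moreover, if $\Gamma$ is the average over $y$ of $n^{-2}\iint|w|^3G\,dv\,dv_*$, these states obey*
$$
\frac{|R_w|}{P}\le C(F,K)\sqrt{\frac{\Gamma}{\nu L}}. \tag{15}
$$

*Proof.* The scaling $f\mapsto\nu^{-1}f(y/\nu,v)$ preserves Eq. (5), conditions (13) and the ratio $P/\nu$. For Eq. (14) we may thus set $\nu=1$. Suppose that a sequence of states $f_j$ has $P_j\to0$. We show that both wall fluxes converge, along a subsequence, to one Maxwellian flux.

*Step 1: a point near the wall with little dissipation.* We first claim that $\int_0^{L/2}r\,dy\ge\frac12$. At the wall $\int|v_y|f\,dv=2$, and everywhere $\|Q\|_{L^1}\le2r$. If the claim failed, we would have $\int|v_y|f\,dv\ge1$ throughout. Jensen's inequality and the vanishing mass flux would then give
$$
r\ge2\iint|w_y|\,G\,dv\,dv_*\ge2n\int|v_y|f\,dv\ge2n .
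$$
By (13) this means $\int r\,dy\ge2$, a contradiction.

Choose a layer $I$ adjacent to the wall with $\int_Ir\,dy=\frac12$. By Eqs. (6) and (7), $\int_I\|Q\|_{L^1}dy\le\sqrt{2P_j}$. There is also $y_j\in I$ at which $n$ and $r$ are finite and positive and $D\le2P_jr$. Put $g_j=f_j(y_j,\cdot)$, with corresponding $G_j,n_j,r_j$. Then
$$
\int|\tilde G_j-G_j|\,d\lambda=o(r_j),\qquad \big\|\,v_y\big(g_j-f_j(L/2,\cdot)\big)\big\|_{L^1}\to0. \tag{16}
$$
By (13) the wall fluxes are tight in $\mathbb H$. Passing to a subsequence, $|v_y|g_j$ converges weakly to a measure $\mu$. This measure has mass one on each open half-plane and none on the axis $v_y=0$. Its two halves are the limits of $\Phi_i$ and $\Phi_o$.

*Step 2: control of the collision rate.* Let $\chi=|w_y|/|w|$. Then
$$
\int\chi G_j\,d\lambda\le4n_j\int|v_y|g_j\,dv\le Cn_j .
$$
The average of $\tilde\chi$ over $\omega$, with weight $|w\cdot\omega|$, is a positive continuous function of the direction of $w$. Hence
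$$
\int\chi\tilde G_j\,d\lambda=\int\tilde\chi G_j\,d\lambda\ge c_0r_j .
$$
Equation (16) gives $r_j\le Cn_j$ for large $j$.

Let $a_j$ be the mean velocity of $g_j$. By Jensen's inequality,
$$
\int|v-a_j|\,g_j\,dv\le\frac{r_j}{2n_j}\le C. \tag{17}
$$
Since $g_j$ has mass bounded below in a fixed bounded set, $a_j$ is bounded. We may assume $a_j\to a$. The mass flux vanishes, so $a$ lies on the axis.

*Step 3: the density stays bounded.* Suppose $n_j\to\infty$ along a subsequence. By Eq. (17), $g_j/n_j$ tends to the point mass at $a$. Choose $v^0$ off the axis in the support of $\mu$. For all but finitely many $\omega$, the collision of $v^0$ with $a$ has $w\cdot\omega\ne0$ and produces two velocities off the axis. Fix such an $\omega$.

Take a continuous $\phi\ge0$, compactly supported off the axis and positive at these two velocities, and put $\varphi=\phi(v)\phi(v_*)$. The mass of $g_j$ on the support of $\phi$ is bounded, so $\int\varphi G_j\,d\lambda\le C$. On the other hand, the collisions near $(v^0,a,\omega)$ give
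$$
\int\varphi\tilde G_j\,d\lambda=\int\tilde\varphi G_j\,d\lambda\ge c_1n_j,\qquad c_1>0 .
$$
By Eq. (16) the two integrals differ by $o(n_j)$, a contradiction.

*Step 4: identification of the limit.* Now $n_j$ and $r_j$ are bounded. By Eq. (17), a subsequence of $g_j$ converges weakly to a finite measure $g$, and $|v_y|g=\mu$.

Pass to the limit in Eq. (16) against continuous, compactly supported test functions. By continuity in $\omega$, the measure $|w\cdot\omega|\,g\otimes g$ is invariant under each $C_\omega$. The map $C_\omega$ preserves $|w\cdot\omega|$ and is the identity where this factor vanishes. Thus $g\otimes g$ itself is invariant.

Since $C_\omega$ exchanges the $\omega$-components, $v\cdot\omega$ and $v\cdot\omega^\perp$ are independent under the normalized $g$, for every $\omega$. A planar distribution with this property is an isotropic Gaussian or a point mass [15]. As $\mu$ gives equal positive mass to the two half-planes, $g$ is a Gaussian with zero normal drift. Both wall fluxes therefore converge to the same $\Phi_{u,\Theta}$.

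*Step 5: time reversal.* The rule is continuous almost everywhere, so $\Phi_o=F_*\Phi_i$ passes to the limit. Hence $F$ preserves $\Phi_{u,\Theta}$. The second-moment bound gives $u_w\to u$, so $u\neq0$, which contradicts Lemma 1. For Models I and II, Lemma 2 gives a contradiction whatever $u$ is. This proves Eq. (14).

*Step 6: the stress.* Return to general $\nu$. We have $\iint w_xw_yG\,dv\,dv_*=-2n\Pi$. The weighted average of $\tilde w_x\tilde w_y$ over $\omega$ is $-w_xw_y/15$, because
$$
\tfrac12\int_{-\pi/2}^{\pi/2}\cos4\beta\,\cos\beta\,d\beta=-\tfrac1{15}.
$$
Equation (7) with $\chi=w_xw_y/|w|$ therefore gives
$$
\tfrac{64}{15}\,n|\Pi|\le\Big(2D\iint|w|^3G\,dv\,dv_*\Big)^{1/2}.
$$
Divide by $n$, average over $y$ and use Eq. (6). This yields $\Pi^2\le2\Gamma P/L$. Conditions (13) imply $|u_w|\le\sqrt K$ and $T_w\ge1/(2K^2)$. Together with Eq. (14), these bounds prove Eq. (15). ∎

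In the hydrodynamic limit $L\to\infty$ with $\nu$ bounded below and $K,\Gamma$ bounded, the ratio $R_w/P$ thus tends to zero.

Step 5 also applies to rules $F_j$ that converge to $F$ locally uniformly outside a closed null set. If $P_j/\nu_j\to0$ under (13), with $u_w$ bounded away from zero, a reversible limit $F$ must conserve $v_x$. This explains the role of the nearly specular scaling of Chernov and Lebowitz.

### B. Weak shear

Let $B\perp\mathcal C$ solve $\mathcal LB=v_xv_y$. It is odd in $v_x$ and in $v_y$, and $\eta=[v_xv_y,B]$ is the viscosity. The hydrodynamic entropy production of a half-channel is
$$
R=\frac{\Pi^2L}{2\eta}.
$$

The Chapman–Enskog function $\psi=yv_x-B$ solves Eq. (8) with stress $\eta$ and drive
$$
\psi_o-U\psi_i=\tfrac L2\,t+(1+U)B. \tag{18}
$$
Since $\mathcal L\psi=-v_xv_y$, every solution $h$ satisfies $\mathcal D(h,\psi)=\Pi L/2$. Writing $h^\circ=h-(\Pi/\eta)\psi$, we obtain
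$$
R=\frac{\mathcal D(h,\psi)^2}{\mathcal D(\psi,\psi)},\qquad P=R+\mathcal D(h^\circ,h^\circ). \tag{19}
$$

For an accommodating wall, let $k$ be a solution with the sliding drive $t$. It exists by Lemma 4, since $t\perp\mathcal N_U$. From $\|k_o-v_x\|=\|k_i-v_x\|$ and Eq. (11) we get $\mathcal D(k,k)=\Pi_k$, the stress of $k$. This number is positive, for otherwise $k\in\mathcal N_0$ and $v_x-k\in\mathcal N_U$. We define the *slip length* $\ell$ in the usual way by
$$
\Pi_k=\frac{\eta}{L/2+\ell}.
$$

**Theorem 2.** *The following statements hold for problem (8).*

*(a) For an accommodating wall, $\ell\ge0$ and $\ell$ stays bounded as $L\to\infty$. The sliding drive gives $R/P=L/(L+2\ell)$.*

*(b) For a reversible accommodating wall and any $L$, every solution with a reversible drive satisfies*
$$
R\le\frac{2\ell}{L+2\ell}\,P. \tag{20}
$$
*Equality holds for the reversible drive $(1+U)B$.*

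*(c) If instead $v_x'\equiv v_x$, the solutions with any fixed drive such that $(s,v_x)\ne0$ satisfy $R/P=1-O(1/L)$.*

*Proof.* (a) For $h=k$ we have $R/P=\Pi_kL/2\eta=L/(L+2\ell)$, and $R\le P$ gives $\ell\ge0$. By Eq. (18), $z=\psi-\frac L2k$ has the drive $(1+U)B$. Moreover
$$
\mathcal D(z,k)=0,\qquad \mathcal D(z,z)=\frac{\eta L}{2}\,\frac{2\ell}{L+2\ell}. \tag{21}
$$
For $m\in\mathcal N_U\subset\mathcal N_0$ we have $((1+U)B,m)=2(B,m)=0$ by parity. Lemma 4(b) therefore bounds $\mathcal D(z,z)$ uniformly in $L\ge2$. Hence $\ell$ is bounded for large $L$.

(b) Let $h$ have a reversible drive $s$. Because $\mathcal L$ commutes with $v\mapsto-v$, the integral
$$
\int v_y\,h(y,v)\,k(y,-v)\,M\,dv
$$
is independent of $y$. It vanishes at $y=0$. At the wall this gives the reciprocity relation
$$
(h_i,\theta k_o)=(h_o,\theta k_i).
$$
Insert $h_o=Uh_i+s$ and $k_o=Uk_i+t$. The terms without a drive cancel, since $\theta U=U^{-1}\theta$. What remains is $(Uh_i,Wt)=(Ws,Uk_i)$.

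Now $Ws=-s$, while $Wt=t$ by Eq. (10). Thus $(Uh_i,t)+(s,Uk_i)=0$ and $(s,t)=0$. Equation (11) becomes
$$
2\mathcal D(h,k)=(s,t)+(s,Uk_i)+(Uh_i,t)=0 .
$$
So every reversibly driven state is orthogonal to Couette flow in the dissipation form.

It follows that $\mathcal D(h,\psi)=\mathcal D(h,z)$. Equations (19) and (21) and the Cauchy–Schwarz inequality give
$$
R\le P\,\frac{\mathcal D(z,z)}{\mathcal D(\psi,\psi)}=\frac{2\ell}{L+2\ell}\,P .
$$
Equality holds for $h=z$, whose drive is reversible by Eq. (10).

(c) Here $t=0$, and $\Pi=(s,v_x)$ does not depend on $L$. By Eq. (18), neither does the drive $s^\circ$ of $h^\circ$. The fluxes of mass, tangential momentum and energy of $h^\circ$ vanish. Hence $(s^\circ,m)=(h^\circ_o-h_i^\circ,m)=0$ for all $m\in\mathcal N_U$. By Lemma 4(b), $P-R$ is bounded, while $R$ is proportional to $L$. ∎

For reversible driving with nonzero stress, the hydrodynamic limit of $R/P$ is therefore zero or one. It is zero if the wall accommodates tangential momentum and one if it does not. In particular, Models I and II have $R/P=O(1/L)$, whereas Model III has $R/P=1-O(1/L)$.

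The same limits hold for $R_w=\Pi u_w$. Indeed, $\Pi(h^\circ)=0$ and $\mathcal D(h^\circ,\psi)=0$, so Eq. (11) gives $(h_i^\circ+h_o^\circ,B)=0$. Apply Eq. (12) to $h^\circ$. Since $(v_x,B)=\eta/2$, the $v_x$-coefficient of $m$ is $O(\sqrt{P-R})$. The wall velocity of $\psi$ is $L/2$, so
$$
u_w=\frac{\Pi L}{2\eta}+O\big(\sqrt{P-R}\big),\qquad |R_w-R|\le C\sqrt{R(P-R)/L}.
$$

The constant in Eq. (20) is also optimal among drives that come from actual scattering rules. Let $\phi\in C_c^\infty(\mathbb H)$ be odd in $v_x$, and let $A_\epsilon$ be the flow of
$$
\dot v_x=M^{-1}\int_{v_x}^\infty\phi M\,dv_x,\qquad \dot v_y=0 .
$$
This field is smooth, compactly supported and even in $v_x$. Hence $A_\epsilon F_0A_\epsilon$ is reversible, and by Eq. (1) its drive is $(1+U)\phi$. Such $\phi$ approximate $B$ in the wall norm, and Lemma 4(a) gives convergence of $P$ and $R$.

The argument does not obstruct heat flow. A change of wall temperature gives a drive proportional to $(1-U)|v|^2$, and this drive is reversible.

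### C. Finite number of disks

We now drop the kinetic description and take $N$ disks at any density. Follow a trajectory for a time $\tau$. In Eq. (4), average over the collisions with both walls, identified by the symmetry, and let $2L\tau\nu$ be their number. The rule may now depend on the point of impact $x$, which it leaves unchanged. This includes the alternation of $\mathcal M$ and $\mathcal M^{-1}$ used in the simulations of Ref. [5].

For Model I, Eq. (3) and conservation of the energy $\mathcal E$ in the bulk give
$$
P=\frac{\mathcal E(0)-\mathcal E(\tau)}{2L\tau T}+\frac{2d\nu u_w}{T}.
$$
Suppose that $\mathcal E(\tau)/\tau\to0$ and that the averages converge, with $\nu u_w\ne0$. Then, exactly,
$$
\frac{R_w}{P}=\frac{T}{T_w}\,\frac{\Pi}{2d\nu}. \tag{22}
$$
At bounded $1/T_w$ and $1/\nu$, this ratio vanishes whenever the stress does. For a Newtonian fluid with $\Pi=O(1/L)$ it is $O(N^{-1/2})$.

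The published data show this scaling. For $100\le N\le800$, the entries of Table IV of Ref. [5] give values of $(P/R_w-1)/\sqrt N$ between $0.047$ and $0.055$ for the baker map. For the standard map they lie between $0.110$ and $0.117$.

Theorem 2(c) suggests a remedy, which is to thermostat only the normal component. With an integer $p\neq0$ and $\xi=e^{-v_y^2/2T}$, we define
$$
\text{(Model IV)}\qquad v_x'=v_x+2d,\qquad \xi'=px/L-\xi\pmod1. \tag{23}
$$
At each $x$ the map $\theta F$ is an involution, so the rule is reversible. It transmits the stress $\Pi=2d\nu$. Since $v_y\,dv_y=-T\,d\xi/\xi$, it has $\sigma=(v_y^2-v_y'^2)/2T$.

The heat absorbed by the wall, as defined in Ref. [5], is
$$
J=\tfrac\nu2\langle|v|^2-|v'|^2\rangle+\Pi u_w=\tfrac\nu2\big(\langle v_y^2-v_y'^2\rangle+\operatorname{Var}v_x-\operatorname{Var}v_x'\big). \tag{24}
$$

**Theorem 3.** *Model IV satisfies $P=J/T$ on every trajectory segment, for every $N$. Conversely, suppose that a reversible rule satisfies $P=J/T$ for every finite collection of collisions. Then $\sigma=(v_y^2-v_y'^2)/2T$, and either $v_x'-v_x$ is constant or $v_x'=-v_x$.*

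*Proof.* Model IV leaves the variance of $v_x$ unchanged, so Eq. (24) gives the first statement.

For the converse, a collection consisting of one collision fixes $\sigma$. Collections of two then give $|v'_{x,1}-v'_{x,2}|=|v_{x,1}-v_{x,2}|$. Hence $v_x'=\pm v_x+b$ with a constant $b$. For the lower sign, $\theta F$ shifts $v_x$ by $-b$, and it is an involution only if $b=0$. ∎

The rule $v_x'=-v_x$ has $u_w=0$. A constant kick is thus the only reversible way to move the gas at the wall while keeping this exact identity. In a steady state Model IV gives $R_w/P=T/T_w$, the relation that Ref. [5] found for heat flow.

## V. Conclusion

We have shown that the mismatch observed by Wagner, Klages and Nicolis is forced by time reversal and is not a feature of their particular maps. In the Boltzmann description, contraction equals the total entropy production. A reversible wall that exchanges tangential momentum with a moving gas maintains a boundary layer, and this layer outweighs the hydrodynamic contribution. In this setting the boundary-layer explanation raised by van Beijeren and Dorfman is the correct one.

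At weak shear the constraint is sharp. For the same wall, the best value of $R/P$ under reversible driving and the value under sliding add up to one. Reversibility, a bounded slip length and the identity therefore cannot hold together. Model III gives up reversibility. The Chernov–Lebowitz scaling and Model IV give up the bounded slip length.

The results have three limits. First, Theorem 1 is an a priori statement about all steady states satisfying its hypotheses, and existence is proved only for the linearized equation. Second, Section IV C gives exact identities for the disks but does not prove that they reach a steady state. Third, walls with internal degrees of freedom are not covered. The natural next step is to prove the bound $P\ge c\nu$ directly for hard disks at finite density.
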